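\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Hk}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}

\title{Frequentist Coverage of Dirichlet Process\\ Credible Intervals for Normal Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dirichlet process priors are a standard way to avoid the normality assumption on random effects. Whether the resulting unit specific credible intervals cover fixed effects, at least on average over the units, has been examined mainly by simulation. This work determines their limiting average coverage for $n$ normal means whose spread is $n^{-\gamma+o(1)}$ and whose rescaled empirical distribution has a continuous limit $F$. For $\gamma=0$ the coverage is nominal. For $1/(4k+2)<\gamma<1/(4k-2)$, the rescaled posterior converges to the $k$-point Gaussian quadrature rule of $F$, and the coverage converges to the mass that $F$ puts between two quadrature nodes. This limit depends on neither the concentration parameter nor the base measure. For normal effects and level $95\%$ it equals $0\%$, $68\%$, $92\%$, $98\%$ and $82\%$ for $k=1,\dots,5$. For every $k$ there are smooth effect distributions for which it is zero.

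\medskip\noindent
\textit{Keywords and phrases.} Average coverage, compound decisions, Dirichlet process, empirical Bayes, Gaussian quadrature.
\end{abstract}

\section{Introduction}

The normal means problem has been the basic setting for borrowing strength across units since \citet{Robbins1951}. One observes
\begin{equation}\label{model}
y_i=\theta_i+e_i,\qquad e_i\sim\mathcal N(0,1)\ \text{independent},\qquad i=1,\dots,n,
\end{equation}
and wishes to infer the effects $\theta_i$. Its usual nonparametric Bayesian treatment \citep{Ferguson1973,Antoniak1974,Escobar1994} adds the hierarchy
\begin{equation}\label{prior}
\theta_1,\dots,\theta_n\mid G\ \text{ i.i.d.\ from } G,\qquad G\sim\Pi=\mathrm{DP}(a,H),
\end{equation}
where $\mathrm{DP}(a,H)$ is the Dirichlet process with concentration $a>0$ and base distribution $H$. Models of this kind are used, for instance, for longitudinal data \citep{Kleinman1998} and for the comparison of hospitals \citep{Ohlssen2007}.

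Let $C_i$ be the interval between the $\alpha/2$- and $(1-\alpha/2)$-quantiles of the posterior of $\theta_i$, $\alpha\in(0,1)$. If the effects are really drawn from \eqref{prior}, then $C_i$ covers $\theta_i$ with probability $1-\alpha$. Typically, however, \eqref{prior} only serves to pool information, and the $\theta_i$ are fixed numbers. An interval that shrinks strongly cannot then be expected to cover each single effect at the nominal level. The established criterion \citep{Wahba1983,Nychka1988,Armstrong2022} is the \emph{average coverage}
\[
\AC_n=\frac1n\sum_{i=1}^n\one\{\theta_i\in C_i\}.
\]

For a normal prior this criterion is well understood. \citet{Armstrong2022} showed that parametric empirical Bayes intervals in the spirit of \citet{Morris1983} are robust to non-normal effects unless the spread of the effects is small relative to the noise. Even then, a $95\%$ interval keeps at least $74\%$ coverage. They also constructed intervals that are valid under moment conditions only. More recently, \citet{Xie2026} studied intervals based on a nonparametrically estimated prior, and \citet{Ling2026} obtained average coverage guarantees in a model that combines biased and unbiased estimates. Marginal credible intervals for sparse means under the horseshoe prior were analyzed by \citet{Pas2017}.

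For the Dirichlet process, the theory with fixed effects concerns point estimation. \citet{Datta1991} proved asymptotic optimality of Bayes compound estimators, and \citet{Ignatiadis2026} derived regret bounds. The latter also report close to nominal average coverage of credible intervals in calibrated simulations. Known results on the posterior of a mixing distribution treat a fixed truth \citep{Rousseau2011,Nguyen2013}. We are not aware of a theorem that says when the intervals $C_i$ are valid, or whether they inherit the robustness of their parametric counterpart.

This work answers both questions for effects whose rescaled distribution has a continuous limit. First, the average coverage is asymptotically nominal if the spread of the effects is constant or decays more slowly than every power of $n$. Second, we find the exact limit if the spread is $n^{-\gamma+o(1)}$, for all $\gamma\in(0,1/2)$ except the transition points $1/6,1/10,1/14,\dots$. In this range the posterior replaces the effect distribution by one of its Gaussian quadrature rules, so that the coverage is a step function of $\gamma$. It can be zero, even for normal effects whose variance is estimated with vanishing relative error.

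Section \ref{main} contains the main results, and Section \ref{examples} evaluates them in examples. Section \ref{discussion} discusses their scope. All proofs are in the Appendix.

\section{Average Coverage for Fixed Effects}\label{main}

\subsection*{Notation and Assumptions}

From now on, $\Pp$, $\E$ and convergence in probability refer to model \eqref{model} with fixed effects, which may depend on $n$. The posterior $\Pi(\cdot\mid\y)$ of $G$ is computed from \eqref{prior}. For a measure $\nu$ put $m_j(\nu)=\int x^j\,d\nu(x)$. The prior has to satisfy
\begin{enumerate}[label=(A\arabic*),itemsep=2pt]
\item $H$ has a bounded density $h$, and $\int e^{c_0x^2}dH(x)<\infty$ for some $c_0\in(0,1)$;\label{A1}
\item $h$ is bounded away from zero on a compact interval $I$.\label{A2}
\end{enumerate}
Normal and uniform base distributions are included. For the effects we assume
\begin{enumerate}[label=(B\arabic*),itemsep=2pt]
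\item $\theta_i=\mu+\tau_nu_i\in I$, where $\mu$ is an interior point of $I$;\label{B1}
\item the empirical distribution $F_n$ of $u_1,\dots,u_n$ satisfies $m_j(F_n)\to m_j(F)$ for all $j$, where $F$ is continuous and determined by its moments;\label{B2}
\item $0<\tau_n\to\tau_\infty\in[0,\infty)$ and $\log\tau_n/\log n\to-\gamma$ with $\gamma\in[0,1/2)$.\label{B3}
\end{enumerate}
With $\tau_n=1$, these conditions hold for any array in $I$ whose empirical distribution has a weak limit without atoms. For $\gamma>0$, they hold for large $n$ along almost every i.i.d.\ sequence $u_i$ from a continuous distribution with sub-Gaussian tails.

After translating the data, $H$ and $I$, we may and do take $\mu=0$. Let $G_n$ be the empirical distribution of the $\theta_i$, and let $\widetilde\nu$ be the image of a measure $\nu$ under $x\mapsto x/\tau_n$, so that $\widetilde G_n=F_n$. With $\phi$ the standard normal density, write $f_\nu(y)=\int\phi(y-x)\,d\nu(x)$ and $f_n=f_{G_n}$. The L\'evy distance is denoted by $d_L$.

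The observations are not identically distributed, but their densities average to $f_n$. This is enough to reduce statements on the posterior to statements on the prior. For an integer $J$ and a constant $C_0$ define
\begin{align*}
\mathcal K_n&=\Big\{G:\int\frac{(f_n-f_G)^2}{f_G}\le\frac{C_0}{n}\Big\},\\
\mathcal T_n&=\Big\{G:\max_{1\le j\le J}|m_j(G)-m_j(G_n)|\le\varepsilon_n\Big\},\qquad \varepsilon_n=\frac{(\log n)^{2J+2}}{\sqrt n}.
\end{align*}

\begin{lemma}\label{transfer}
Let \ref{A1} and \ref{B1} hold, and fix $J$ and $C_0$. There is $c>0$ such that for all measurable sets $\mathcal B_n$ of distributions,
\[
\Pi(\mathcal B_n\mid\y)=O_p\left\{\frac{\Pi(\mathcal B_n\cap\mathcal T_n)+\exp(-c\log^4n)}{\Pi(\mathcal K_n)}\right\}.
\]
\end{lemma}

The next lemma bounds the denominator. Its second part uses the quantities
\[
v_r=n^{-(a+2r-1)/2}\,\tau_n^{-2r(r-1)},\qquad r=1,2,\dots,
\]
and the ranges
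\begin{equation}\label{range}
\frac1{4k+2}<\gamma<\frac1{4k-2},\qquad k=1,2,\dots.
\end{equation}

\begin{lemma}\label{mass}
Under \ref{A1}, \ref{A2} and \ref{B1}--\ref{B3} there are positive constants $C_0,C,c$ such that for large $n$,
\begin{enumerate}[label=(\roman*),font=\upshape,itemsep=2pt]
\item $\Pi(\mathcal K_n)\ge\exp(-C\log^2n)$;
\item $\Pi(\mathcal K_n)\ge c\min(v_k,v_{k+1})$ if \eqref{range} holds.
\end{enumerate}
\end{lemma}

\subsection*{Strong Heterogeneity}

If $\gamma=0$, the two lemmas imply that every moment of $F$ is learned from the data. The credible intervals then behave as those of an oracle who knows the effect distribution.

\begin{thm}\label{nominal}
Let \ref{A1}, \ref{A2} and \ref{B1}--\ref{B3} hold with $\gamma=0$. Then $\AC_n\to1-\alpha$ in probability.
\end{thm}

\subsection*{Weak Heterogeneity}

If $\gamma>0$, the $j$-th moment of the effects is of order $\tau_n^j$, and it exceeds the estimation error $n^{-1/2}$ for finitely many $j$ only. Among the distributions that share these moments, the choice is left to the prior.

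To describe this choice, recall that exactly one distribution with $k$ atoms has the same moments as $F$ up to order $2k-1$. It is the Gaussian quadrature rule
\[
Q_k=\sum_{l=1}^kp_l\,\delta_{z_l},\qquad z_1<\dots<z_k,
\]
whose nodes are the zeros of the $k$-th orthogonal polynomial of $F$ \citep[Section 3.4]{Szego1975}.

\begin{thm}\label{quadrature}
Let \ref{A1}, \ref{A2}, \ref{B1}--\ref{B3} and \eqref{range} hold. Then, for every $\eta>0$,
\[
\Pi\big\{d_L(\widetilde G,Q_k)>\eta\mid\y\big\}\to0\quad\text{in probability}.
\]
\end{thm}

Gaussian quadrature is known as a tool for constructing moment estimators of mixtures \citep{Lindsay1989,Wu2020}. Here it is produced by the posterior, for two reasons. Every atom of appreciable weight must lie close to $\mu$, which costs a power of $n$ in prior mass. Hence the posterior uses as few such atoms as the identified moments allow. If these moments leave one parameter free, most of the prior mass belongs to configurations in which one atom is far out on the scale $\tau_n$ and has vanishing weight. In both cases, $Q_k$ is what remains.

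Let $z_-$ and $z_+$ be the $\alpha/2$- and $(1-\alpha/2)$-quantiles of $Q_k$. They are unique under the condition
\begin{enumerate}[label=(C\arabic*)]
\item none of the sums $p_1+\dots+p_l$ equals $\alpha/2$ or $1-\alpha/2$.\label{C1}
\end{enumerate}

\begin{thm}\label{coverage}
Under the conditions of Theorem \ref{quadrature} and \ref{C1},
\[
\AC_n\to F(z_+)-F(z_-)\quad\text{in probability}.
\]
\end{thm}

The limit involves neither $a$ nor $H$. In particular, no fixed increase of the concentration parameter removes the undercoverage found below.

\section{Examples}\label{examples}

Consider first normal effects, $F=\mathcal N(0,1)$. Then $Q_k$ is the Gauss--Hermite rule. Table \ref{tab} evaluates Theorem \ref{coverage} from its nodes and weights.

\begin{table}[ht]
\centering
\caption{Limiting average coverage of $95\%$ credible intervals for normal effects with standard deviation $n^{-\gamma}$. By symmetry, $z_-=-z_+$.}\label{tab}
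\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccccc}
$k$&1&2&3&4&5&6\\\hline
Range of $\gamma$&$(\frac16,\frac12)$&$(\frac1{10},\frac16)$&$(\frac1{14},\frac1{10})$&$(\frac1{18},\frac1{14})$&$(\frac1{22},\frac1{18})$&$(\frac1{26},\frac1{22})$\\
$z_+$&0&1&1.732&2.334&1.356&1.889\\
Coverage&0&0.683&0.917&0.980&0.825&0.941
\end{tabular}
\end{table}

The coverage is not monotone in the signal strength. The table also applies if the $\theta_i$ are random and i.i.d.\ $\mathcal N(\mu,n^{-2\gamma})$. By exchangeability and bounded convergence, it then gives the limiting coverage probability of each single interval.

The range $1/6<\gamma<1/4$ deserves attention. There $\tau_n^2\gg n^{-1/2}$, so the sample variance of the $y_i$, less one, estimates $\tau_n^2$ with vanishing relative error. Parametric empirical Bayes intervals therefore attain their nominal level for normal effects. The Dirichlet process intervals cover a vanishing fraction of the same effects.

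For general $F$, the error is bounded by two quadrature weights, but there is no positive lower bound on the coverage.

\begin{prop}\label{worst}
Let \ref{A1}, \ref{A2}, \ref{B3} and \eqref{range} hold.
\begin{enumerate}[label=(\roman*),font=\upshape,itemsep=2pt]
\item The limit in Theorem \ref{coverage} differs from $1-\alpha$ by at most $Q_k(\{z_-\})+Q_k(\{z_+\})$.
\item There are effects satisfying \ref{B1} and \ref{B2}, with $F$ a finite mixture of normal distributions, for which $\AC_n\to0$ in probability.
\end{enumerate}
In particular, $\inf_{\theta\in I^n}\E(\AC_n)\to0$ for every $\alpha\in(0,1)$.
\end{prop}

Thus the condition $\gamma=0$ in Theorem \ref{nominal} cannot be weakened to $\gamma\le\gamma_0$ for any $\gamma_0>0$.

\section{Discussion}\label{discussion}

Dirichlet process credible intervals have asymptotically nominal average coverage when the data identify a continuous effect distribution. When only finitely many of its moments are identified, the posterior does not express the remaining uncertainty. It concentrates on a single quadrature rule, and the intervals extend from one node to another. In this regime the added flexibility can give worse coverage than a normal prior, and moment based intervals such as those of \citet{Armstrong2022} are a safer choice.

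Some cases are not covered. At the transition points $\gamma=1/(4k+2)$, the last relevant moment is of the same order as its estimation error, and we expect a random limit. We have not treated $\gamma\ge1/2$, effect distributions with atoms, unequal variances, or hyperpriors on $a$ and $H$. Finally, the results are asymptotic. The proofs compare small powers of $n$ with logarithmic factors, so the steps in Table \ref{tab} need not be sharply visible at moderate sample sizes.

\appendix
\section*{Appendix}

Positive constants $c,C$ do not depend on $n$ and may change from line to line. All statements are for large $n$. We write $\tau=\tau_n$ and fix $M$ with $I\subset[-M,M]$.

\subsection*{Moment Coordinates and the Dirichlet Process}

For a finite measure $\nu$ let $\Hk_r(\nu)=\{m_{i+j}(\nu)\}_{0\le i,j<r}$ and $D_r(\nu)=\det\Hk_r(\nu)$. Note that $D_r(\nu)=\tau^{r(r-1)}D_r(\widetilde\nu)$, and that $\Hk_r(F)$ is positive definite for all $r$, as $F$ is continuous.

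We use the following classical facts \citep{Szego1975,Lindsay1989}. The map from $\nu=\sum_{l=1}^rw_l\delta_{x_l}$, with $w_l>0$ and $x_1<\dots<x_r$, to $(m_0,\dots,m_{2r-1})$ is a bijection onto the set where $\Hk_r$ is positive definite. By the ordinary and the confluent Vandermonde determinant,
\begin{equation}\label{jac}
D_r(\nu)=\prod_lw_l\prod_{l<l'}(x_l-x_{l'})^2,\qquad
\left|\det\frac{\partial(m_0,\dots,m_{2r-1})}{\partial(w,x)}\right|=\frac{D_r(\nu)^2}{\prod_lw_l}.
\end{equation}
In particular, the inverse map is continuous. With $\mathbf b(x)=(1,x,\dots,x^{r-1})^t$, it is given by
\begin{equation}\label{nodes}
x_l^r=(m_r,\dots,m_{2r-1})\,\Hk_r^{-1}\mathbf b(x_l),\qquad
w_l^{-1}=\mathbf b(x_l)^t\,\Hk_r^{-1}\mathbf b(x_l).
\end{equation}
Call the restriction of a discrete measure to $r$ of its atoms an \emph{$r$-part}. By the Cauchy--Binet formula, $D_r$ of a finitely supported measure is the sum of $D_r$ over its $r$-parts.

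By \citet{Sethuraman1994}, $G\sim\Pi$ can be written as $\sum_lw_l\delta_{x_l}$ with $w_l=V_l\prod_{j<l}(1-V_j)$, where $V_l\sim\mathrm{Beta}(1,a)$ and $x_l\sim H$ are independent. Hence $G=\nu+sG'$, where $\nu$ consists of the first $r$ terms, $s=1-m_0(\nu)$, and $G'\sim\Pi$ is independent of these terms. Their joint density is
\begin{equation}\label{stick}
a^rs^{a-1}\prod_{l=1}^r\frac{h(x_l)}{w_l+\dots+w_r+s}.
\end{equation}
Given $G$, the terms appear in size-biased order \citep{Pitman1996}. A given ordered $r$-tuple of atoms therefore comes first with probability $\prod_lw_l/(w_l+\dots+w_r+s)$. Dividing \eqref{stick} by this probability and using \eqref{jac} gives, for measurable $g\ge0$,
\begin{equation}\label{palm}
\int\sum_{\nu}g(\nu,G)\,d\Pi(G)
=a^r\iint g(\nu,\nu+sG')\,\frac{s^{a-1}\prod_lh(x_l)}{D_r(\nu)^2}\,ds\,dm_1\cdots dm_{2r-1}\,d\Pi(G').
\end{equation}
The sum runs over the $r$-parts of $G$. On the right, $\nu$ is the measure with $r$ atoms and moments $(1-s,m_1,\dots,m_{2r-1})$, and the integral extends over $0<s<1$ and all moments for which it exists.

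Finally, we need a small ball estimate. For even $J\ge2$ and $z>0$, the identity of \citet{Cifarelli1990} states that
\[
\int\{z+m_J(G)\}^{-a}\,d\Pi(G)=\exp\Big\{-a\int\log(z+x^J)\,dH(x)\Big\}.
\]
Since $h$ is bounded, the right side is bounded in $z$, and $\int(z+x^J)^{-1}dH(x)\le Cz^{1/J-1}$. Differentiation in $z$ thus gives $\int\{z+m_J(G)\}^{-a-1}d\Pi(G)\le Cz^{1/J-1}$. By Markov's inequality,
\begin{equation}\label{small}
\Pi\{m_J(G)\le z\}\le Cz^{a+1/J},\qquad z>0.
\end{equation}

\subsection*{Proofs}

The proof of Lemma \ref{transfer} follows the scheme of \citet{Ghosal2000}, combined with an averaging inequality that is familiar from compound estimation \citep{Jiang2009}. Part (i) of Lemma \ref{mass} uses moment matching as in \citet{Ghosal2001}. The main work lies in part (ii) and in Theorem \ref{quadrature}, where lower and upper bounds on prior masses have to agree up to factors $n^{o(1)}$.

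\subsubsection*{Proof of Lemma \ref{transfer}}

\begin{proof}
For measurable $g\ge0$, the inequality between geometric and arithmetic means yields
\begin{equation}\label{amgm}
\E\prod_{i=1}^ng(y_i)\le\Big\{\frac1n\sum_{i=1}^n\E g(y_i)\Big\}^n=\Big(\int gf_n\Big)^n.
\end{equation}
Put $R_G=\prod_i(f_G/f_n)(y_i)$, so that $\Pi(\mathcal B_n\mid\y)=\int_{\mathcal B_n}R_G\,d\Pi\big/\int R_G\,d\Pi$. By \eqref{amgm}, $\E R_G\le1$.

Consider the denominator. We have $\log t\le t-1$ and $t\log^2t\le(t-1)^2$ for $t>0$. Hence, for $G\in\mathcal K_n$,
\[
0\le-\E\log R_G=n\int f_n\log\frac{f_n}{f_G}\le C_0,\qquad
\mathrm{Var}(\log R_G)\le n\int f_n\log^2\frac{f_n}{f_G}\le C_0.
\]
The average of $\log R_G$ under $\Pi(\cdot\mid\mathcal K_n)$ therefore has a bounded second moment. By Jensen's inequality, $\Pi(\mathcal K_n)\big/\int R_G\,d\Pi=O_p(1)$.

For the numerator, let $\ell=\log^2n$ and $\mathcal S_n=\{G:\int_{|x|>\ell}|x|^JdG\le1/n\}$. The prior mean of $G$ is $H$, so \ref{A1} and Markov's inequality give $\Pi(\mathcal S_n^c)\le\exp(-c\log^4n)$.

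Let $\mathrm{He}_j$ be the Hermite polynomial with $\E\,\mathrm{He}_j(x+e_1)=x^j$, and put $\psi_j(y)=\mathrm{He}_j(y)\one\{|y|\le2\ell\}$ for $1\le j\le J$. Then $|\psi_j|\le C\ell^J$. The bias $|\E\psi_j(x+e_1)-x^j|$ is at most $1/n$ for $|x|\le\ell$, and at most $C|x|^J$ otherwise. Consequently,
\[
\Big|\int\psi_jf_G-m_j(G)\Big|\le C/n\qquad\text{for all }G\in\mathcal S_n,
\]
which includes $G=G_n$. By Hoeffding's inequality, the event
\[
A_n=\Big\{\max_{1\le j\le J}\Big|\frac1n\sum_i\psi_j(y_i)-m_j(G_n)\Big|\le\varepsilon_n/2\Big\}
\]
has probability tending to one.

Let $G\in\mathcal S_n\setminus\mathcal T_n$. For a suitable $j$ and sign, the function $\psi=\pm(\psi_j-\int\psi_jf_G)$ satisfies $\sum_i\psi(y_i)\ge n\varepsilon_n/3$ on $A_n$. Apply \eqref{amgm} to $g=e^{\lambda\psi}f_G/f_n$ and use Hoeffding's lemma:
\[
\E(\one_{A_n}R_G)\le\inf_{\lambda>0}e^{-\lambda n\varepsilon_n/3}\Big(\int e^{\lambda\psi}f_G\Big)^n
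\le\exp(-cn\varepsilon_n^2\ell^{-2J})=\exp(-c\log^4n).
\]
For all other $G$ use $\E R_G\le1$. Altogether,
\[
\E\Big(\one_{A_n}\int_{\mathcal B_n}R_G\,d\Pi\Big)\le\Pi(\mathcal B_n\cap\mathcal T_n)+2\exp(-c\log^4n),
\]
and Markov's inequality completes the proof.
\end{proof}

\subsubsection*{Proof of Lemma \ref{mass}}

\begin{proof}
Write $\epsilon=n^{-1/2}$. For a measure $\nu$ on $I$ of mass $1-s\in[1/2,1]$, put
\[
\Delta(\nu)=\sum_{j\ge0}(2M)^{-j}|m_j(\nu)-m_j(G_n)|,
\]
so that $s\le\Delta(\nu)$. By Cauchy's estimate on the circle of radius $2M$, the coefficient of $x^j$ in $e^{xy-x^2/2}$ has modulus at most $(2M)^{-j}e^{2M|y|+2M^2}$. Therefore,
\[
|f_n(y)-f_\nu(y)|\le C\Delta(\nu)\phi(y)e^{2M|y|},\qquad f_\nu(y)\ge c\,\phi(y)e^{-M|y|}.
\]
Moreover, $\int\phi(y-x)^2e^{M|y|}\phi(y)^{-1}dy\le Ce^{2x^2}$. For $G=\nu+sG'$ we have $f_G\ge f_\nu$, and Minkowski's inequality gives
\[
\Big\{\int\frac{(f_n-f_G)^2}{f_G}\Big\}^{1/2}\le C\Delta(\nu)\Big(1+\int e^{x^2}dG'\Big).
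\]
For $G'\sim\Pi$ the last integral is almost surely finite. Indeed, its $c_0$-th power is at most $\sum_lw_l^{c_0}e^{c_0x_l^2}$, which has finite mean by \ref{A1}. So it lies below a constant with probability at least $1/2$. It thus suffices to bound from below the probability that a given number of initial stick-breaking terms form a measure $\nu$ on $I$ with $\Delta(\nu)\le C\epsilon$.

\smallskip
(i) Let $N=\lceil\log_2n\rceil+1$. By Carath\'eodory's theorem, a distribution $\nu^*$ on at most $N$ points of $I$ has the same moments as $G_n$ up to order $N-1$. Then $\Delta(\nu^*)\le2/n$. Write $\nu^*$ in stick-breaking form, with locations $x_l^*\in I$ and proportions $V_l^*\in[0,1]$, $l\le N$, where $V_N^*=1$.

Suppose that $|V_l-V_l^*|\le1/n$, $|x_l-x_l^*|\le1/n$ and $x_l\in I$ for all $l\le N$. Then each weight differs from its target by at most $N/n$, and so $\Delta(\nu)\le CN^2/n\le\epsilon$. By \ref{A2}, this event has probability at least $(cn^{-a-2})^N\ge\exp(-C\log^2n)$.

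\smallskip
(ii) Take $r=k$ if $\tau^{2k}\le\epsilon$, and $r=k+1$ otherwise. Since $v_{k+1}/v_k=\epsilon^2\tau^{-4k}$, we have $v_r=\min(v_k,v_{k+1})$. By \eqref{range},
\begin{equation}\label{order}
\tau^{2r}\le\epsilon<\tau^{2r-2}.
\end{equation}
For a small constant $b>0$, consider the box of moment vectors
\[
m_0=1-s,\quad 0<s<b\epsilon,\qquad|m_j-m_j(G_n)|\le b\epsilon,\quad1\le j\le2r-1.
\]
By \eqref{order}, $|m_j/\tau^j-m_j(F_n)|\le b$ for $j\le2r-2$. If $b$ is small, the eigenvalues of $(m_{i+j}/\tau^{i+j})_{0\le i,j<r}$ therefore lie in a fixed interval $[c,C]$. Hence each point of the box is the moment vector of a measure $\nu$ with $r$ atoms, and $D_r(\nu)\le C\tau^{r(r-1)}$.

Apply \eqref{nodes} to $\widetilde\nu$. The roots of a monic polynomial are bounded in modulus by one plus the largest modulus of its other coefficients. Thus
\[
\max_l|x_l|\le C\tau(1+b\epsilon\tau^{1-2r})=C(\tau+b\epsilon\tau^{2-2r})\le C(\tau+b),
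\]
with $C$ independent of $b$. So all atoms lie in $I$ if $b$ is small enough. Using \eqref{nodes} and \eqref{order} again,
\begin{gather*}
w_l\ge c(1+|x_l|/\tau)^{2-2r}\ge c\tau^{2r-2}\ge c\epsilon,\\
m_{2r}(\nu)\le m_{2r-2}(\nu)\max_lx_l^2\le C(\tau^{2r}+\epsilon^2\tau^{2-2r})\le C\epsilon.
\end{gather*}
Also $m_{2r}(G_n)\le C\tau^{2r}\le C\epsilon$. For measures on $I$ we have $|m_j|\le M^{j-2r}m_{2r}$ for $j\ge2r$, and it follows that $\Delta(\nu)\le C\epsilon$.

List the atoms by decreasing weight. Then $w_l+\dots+w_r+s\le Cw_l$, so the density \eqref{stick} is at least $cs^{a-1}/\prod_lw_l$. By \eqref{jac}, the first $r$ stick-breaking terms have their moments in the box with probability at least
\[
c\,\tau^{-2r(r-1)}\epsilon^{2r-1}\int_0^{b\epsilon}s^{a-1}ds\ge c\,v_r.\qedhere
\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{nominal}}

\begin{proof}
By Lemma \ref{transfer} with $\mathcal B_n=\mathcal T_n^c$ and Lemma \ref{mass}(i), $\Pi(\mathcal T_n\mid\y)\to1$ in probability for every $J$. As $\gamma=0$, we have $\varepsilon_n\tau^{-j}\to0$ for every $j$. Hence the first $J$ moments of $\widetilde G$ converge to those of $F$, uniformly on $\mathcal T_n$. Since $F$ is determined by its moments, every weak neighborhood of $F$ contains all distributions for which sufficiently many moments are sufficiently close to those of $F$. Therefore,
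\begin{equation}\label{conc}
\Pi\{d_L(\widetilde G,Q)>\eta\mid\y\}\to0\quad\text{in probability, for every }\eta>0,
\end{equation}
holds with $Q=F$.

For a distribution $Q$, let $\Lambda(Q,t,y)$ be the distribution proportional to $\phi(y-tu)\,dQ(u)$. As $\phi$ is bounded, positive and continuous, $\Lambda$ is jointly continuous in the weak topology. The posterior distribution of $\theta_i/\tau_n$ is
\[
P_i=\int\Lambda(\widetilde G,\tau_n,y_i)\,d\Pi(G\mid\y).
\]
By compactness of $[-K,K]$, statement \eqref{conc}, for any limit $Q$, implies that for each $K$,
\begin{equation}\label{unif}
\max_{i:\,|y_i|\le K}d_L\{P_i,\Lambda(Q,\tau_\infty,y_i)\}\to0\quad\text{in probability}.
\end{equation}
The effects are bounded, so the expected fraction of units with $|y_i|>K$ tends to zero as $K\to\infty$, uniformly in $n$.

Let $\lambda(u,y)$ be the distribution function of $\Lambda(F,\tau_\infty,y)$ at $u$. Since $F$ is continuous, $\lambda$ is jointly continuous, and the functions $\lambda(\cdot,y)$, $|y|\le K$, are uniformly equicontinuous. Put $\pi_i=P_i(-\infty,u_i]$. Then \eqref{unif} gives $n^{-1}\sum_i|\pi_i-\lambda(u_i,y_i)|\to0$ in probability.

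By \ref{B2} and Chebyshev's inequality, the empirical distribution of the pairs $(u_i,y_i)$ converges weakly, in probability, to the law of $(U,Y)$, where $U\sim F$ and $Y\mid U\sim\mathcal N(\tau_\infty U,1)$. Now $\lambda(\cdot,Y)$ is the conditional distribution function of $U$ given $Y$, and it is continuous. So $\lambda(U,Y)$ is uniform on $(0,1)$, and the empirical distribution of the $\pi_i$ converges to the uniform one.

Finally, $P_i$ has no atoms, as the prior of $\theta_i$ is $H$. Hence
\[
\one\{\alpha/2<\pi_i<1-\alpha/2\}\le\one\{\theta_i\in C_i\}\le\one\{\alpha/2\le\pi_i\le1-\alpha/2\},
\]
and averaging over $i$ proves the claim.
\end{proof}

\subsubsection*{Proof of Theorem \ref{quadrature}}

\begin{proof}
Take $J=2k+2$, and set
\[
(r,q)=\begin{cases}(k,\ 2k-1)&\text{if }\gamma\ge1/(4k),\\(k+1,\ 2k)&\text{if }\gamma<1/(4k).\end{cases}
\]
In both cases $2r-2\le q$ and $q\gamma<1/2$. Fix $0<\delta<1/2-q\gamma$ and put $\sigma_n=n^{-1/2+\delta}$, so that $\varepsilon_n=o(\sigma_n)$ and $\sigma_n=o(\tau^q)$. Since $v_{k+1}/v_k=n^{4k\gamma-1+o(1)}$, Lemma \ref{mass}(ii) gives
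\begin{equation}\label{lower}
\Pi(\mathcal K_n)\ge v_r\,n^{-o(1)}.
\end{equation}
Note that $v_r$ is bounded below by a power of $n$. As $m_J(G_n)=O(\tau^J)=o(n^{-1/2})$,
\begin{equation}\label{top}
m_J(G)\le2\varepsilon_n\qquad\text{for }G\in\mathcal T_n.
\end{equation}

Call an $r$-part $\nu$ of $G$ \emph{leading} if $D_r(\nu)\ge d_n=\tau^{r(r-1)}(\log n)^{-2r-1}$. Define
\begin{align*}
\mathcal B_1&=\{G\text{ has no leading part}\},\\
\mathcal B_2&=\{G\text{ has a leading part with }1-m_0(\nu)>\sigma_n\},\\
\mathcal B_3&=\{G\text{ has a leading part with }|m_{2k+1}(\widetilde\nu)|\le\log n\}\quad\text{if }r=k+1,
\end{align*}
and $\mathcal B_3=\emptyset$ if $r=k$. We show that $\Pi(\mathcal B_j\cap\mathcal T_n)\le v_rn^{-c}$ for $j=1,2,3$. By Lemma \ref{transfer} and \eqref{lower}, the posterior then concentrates on
\[
\mathcal G_n=\mathcal T_n\setminus(\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3).
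\]

\emph{The set $\mathcal B_1$.} Let $G^N$ consist of the first $N=\lceil\log^2n\rceil$ stick-breaking terms, and let $\rho$ be the remaining mass. The variable $-a\log\rho$ is gamma distributed with shape $N$ and unit scale. Thus $\rho>n^{-J}$ has probability at most $(aJ\log n)^N/N!$, which is smaller than every power of $n$.

Suppose that $\rho\le n^{-J}$ and $G\in\mathcal T_n$. For $j\le2r-2\le J-2$, H\"older's inequality and \eqref{top} give
\[
|m_j(G)-m_j(G^N)|\le\rho^{1-j/J}m_J(G)^{j/J}\le n^{-2}.
\]
Since $\varepsilon_n=o(\tau^{2r-2})$, it follows that $D_r(G^N)=\tau^{r(r-1)}\{D_r(F)+o(1)\}$, uniformly in such $G$. The measure $G^N$ has at most $N^r$ different $r$-parts, so by the Cauchy--Binet formula one of them is leading. Hence $\Pi(\mathcal B_1\cap\mathcal T_n)$ is smaller than every power of $n$.

\emph{The set $\mathcal B_2$.} Bound the probability by the expected number of parts with the stated properties, and apply \eqref{palm}. For fixed $s$ and $G'$, the condition $\nu+sG'\in\mathcal T_n$ confines each of $m_1,\dots,m_{2r-1}$ to an interval of length $2\varepsilon_n$. By \eqref{top}, it also requires $m_J(G')\le2\varepsilon_n/s$. With \eqref{small},
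\begin{align*}
\Pi(\mathcal B_2\cap\mathcal T_n)
&\le Cd_n^{-2}\varepsilon_n^{2r-1}\int_{\sigma_n}^1s^{a-1}(\varepsilon_n/s)^{a+1/J}ds\\
&\le Cd_n^{-2}\varepsilon_n^{a+2r-1}(\varepsilon_n/\sigma_n)^{1/J}=v_r\,n^{-\delta/J+o(1)}.
\end{align*}

\emph{The set $\mathcal B_3$.} Let $r=k+1$. The same argument applies, except that $s$ ranges over $(0,1)$ and $m_{2r-1}=m_{2k+1}$ is confined to an interval of length $2\tau^{2k+1}\log n$. Since
\[
\int_0^1s^{a-1}\min\{1,(\varepsilon_n/s)^{a+1/J}\}\,ds\le C\varepsilon_n^a,
\]
we obtain
\[
\Pi(\mathcal B_3\cap\mathcal T_n)\le Cd_n^{-2}\varepsilon_n^{a+2r-2}\tau^{2k+1}\log n=v_r\,n^{1/2-(2k+1)\gamma+o(1)}.
\]
The exponent $1/2-(2k+1)\gamma$ is negative by \eqref{range}.

\emph{The limit.} It remains to show that $\widetilde G\to Q_k$ weakly along every sequence $G\in\mathcal G_n$. Write $G=\nu+sG'$ with $\nu$ leading. Then $s\le\sigma_n\to0$, so it is enough to consider $\widetilde\nu$. From $|x|^j\le1+x^J$ and \eqref{top}, we have $|m_j(\nu)-m_j(G_n)|\le\sigma_n+3\varepsilon_n$ for $j\le J$. Hence
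\[
m_j(\widetilde\nu)\to m_j(F),\qquad0\le j\le q.
\]

If $r=k$, then $q=2k-1$, and $\widetilde\nu\to Q_k$ by continuity of the inverse moment map.

If $r=k+1$, then $q=2k$. The measures $\widetilde\nu$ are tight, and by uniform integrability every weak limit point has the moments of $F$ up to order $2k-1$. As $G\notin\mathcal B_3$, we have $|m_{2k+1}(\widetilde\nu)|\to\infty$. So the largest modulus among the $k+1$ atoms of $\widetilde\nu$ tends to infinity, and a limit point has at most $k$ atoms. It has exactly $k$ atoms because $\Hk_k(F)$ is positive definite, and thus it equals $Q_k$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{coverage}}

\begin{proof}
By Theorem \ref{quadrature}, statement \eqref{conc} holds with $Q=Q_k$, and so does \eqref{unif}. Here $\tau_\infty=0$, so that $\Lambda(Q_k,\tau_\infty,y)=Q_k$ for all $y$. By \ref{C1}, the two quantiles are weakly continuous at $Q_k$. Hence the endpoints of $C_i/\tau_n$ converge in probability to $z_-$ and $z_+$, uniformly over the units with $|y_i|\le K$.

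Let $\kappa_n$ be the fraction of the remaining units. For every $\eta>0$, with probability tending to one,
\[
F_n([z_-+\eta,z_+-\eta])-\kappa_n\le\AC_n\le F_n([z_--\eta,z_++\eta])+\kappa_n.
\]
Now $F_n\to F$ weakly and $F$ is continuous. Letting $n\to\infty$, then $K\to\infty$ and $\eta\to0$, gives the result.
\end{proof}

\subsubsection*{Proof of Proposition \ref{worst}}

\begin{proof}
(i) The Chebyshev--Markov--Stieltjes inequalities \citep[Theorem 3.41.1]{Szego1975} state that
\[
p_1+\dots+p_{l-1}\le F(z_l)\le p_1+\dots+p_l.
\]
If $z_l=z_-$, then $\alpha/2$ lies in the same interval, so $|F(z_-)-\alpha/2|\le p_l$. The argument for $z_+$ is the same.

(ii) Let $F_0$ have exactly $k$ atoms, one of them of weight greater than $1-\alpha/2$. Let $F$ be the convolution of $F_0$ with $\mathcal N(0,b^2)$. As $b\to0$, the quadrature rule $Q_k$ of $F$ converges to $F_0$, by continuity of the inverse moment map. For small $b$, one of its weights therefore exceeds $1-\alpha/2$. Then \ref{C1} holds and $z_-=z_+$.

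Almost every i.i.d.\ sequence $u_i$ from $F$ satisfies \ref{B2} and $\max_{i\le n}|u_i|=O(\sqrt{\log n})$, and hence \ref{B1} for large $n$. For any such sequence, Theorem \ref{coverage} gives $\AC_n\to0$ in probability. The last claim follows by bounded convergence.
\end{proof}

\end{document}
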